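\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[On a conjecture of Shen]{On a conjecture of Shen on the rank of twisted doubles}
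\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E45, 20C25; Secondary 18M20, 20D06}
\keywords{Finite groups, commuting pairs, projective characters, twisted Drinfeld doubles, Frattini subgroup}

\begin{abstract}
Let $r$ be the number of simple modules of a twisted Drinfeld double of a finite group $G$. For the trivial twist, $r$ is the number of conjugacy classes of commuting pairs in $G$. C.~Shen has conjectured that $\log|G|=O((\log r)^2)$. We prove that $\log|G:\Phi(G)|\leq(\log r)^{3/2+o(1)}$ for all finite groups and all twists, and the exponent $3/2$ is best possible. This settles the conjecture for groups with trivial Frattini subgroup, and in particular for groups with trivial solvable radical, where the best known exponent was $3+o(1)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\omega$ be a normalized $3$-cocycle of $G$ with values in $\CC^\times$. Each $x\in G$ determines a $2$-cocycle
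\[\alpha_x(y,z):=\omega(x,y,z)\,\omega(y,z,x)/\omega(y,x,z)\]
of its centralizer $\bC_G(x)$. Writing $k_\alpha(H)$ for the number of irreducible $\alpha$-projective characters of a group $H$, we put
\[r_\omega(G):=\sum_x k_{\alpha_x}(\bC_G(x)),\]
where $x$ runs over representatives of the conjugacy classes of $G$. This is the \emph{rank}, that is, the number of simple modules, of the twisted Drinfeld double of $G$~\cite{DPR}. It is also the number of anyon types in the Dijkgraaf--Witten theory of $(G,\omega)$~\cite{DW}. When $\omega=1$ it counts the conjugacy classes of commuting pairs in $G$.

The rank is at least the class number $k(G)$, so by Landau's theorem $|G|$ is bounded in terms of $r=r_\omega(G)$. C.~Shen~\cite{Shen} recently studied the size of this bound and conjectured that
\[\log|G|=O((\log r)^2).\]
He proved this for $\omega=1$ when $G$ is a direct product of almost simple groups. For arbitrary groups he obtained $\log|G|=O_\epsilon(r(\log r)^{3+\epsilon})$. One of the cases that he singles out as open is that of groups with trivial solvable radical. There the best bound so far is $\log|G|=O_\epsilon((\log r)^{3+\epsilon})$. It comes from the lower bound for $k(G)$ of B.~Baumeister, A.~Mar\'oti and H.\,P.~Tong-Viet~\cite{BMT}, which refines work of L.~Pyber~\cite{Pyber} and T.\,M.~Keller~\cite{Keller}.

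Our main result settles this case, with an exponent smaller than the conjectured one. In fact it bounds the index of the Frattini subgroup $\Phi(G)$ in an arbitrary finite group.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[\log|G:\Phi(G)|\leq C_\epsilon(\log r_\omega(G))^{3/2+\epsilon}\]
for every finite group $G$ and every $\omega$.
\end{theorem}

The symmetric groups show that $3/2$ cannot be lowered.

\begin{corollary}\label{envelope}
The maximum of $\log|G|$ over all pairs $(G,\omega)$ with $\Phi(G)=1$ and $r_\omega(G)\leq R$ is $(\log R)^{3/2+o(1)}$ as $R\to\infty$. The same is true for groups with trivial solvable radical. In particular, Shen's conjecture holds for both classes of groups.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{main}. Using the generating function of J.~Bryan and J.~Fulman~\cite{BF}, Shen~\cite{Shen} showed that the maximum over the pairs $(\Sy_n,1)$ has order $(\log R)^{3/2}\log\log R$.
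\end{proof}

Class numbers alone cannot give an exponent below $2$, because $\log k(\Sy_n)=O(\sqrt n)$ and $k(\GL_n(2))\leq 2^n$. The rank is harder to work with, since it may increase on passing to a quotient. For instance, an extraspecial group of order $32$ has $184$ classes of commuting pairs, while its Frattini quotient has $256$. Moreover, a twist may decrease the rank. So we have to show that a large alternating or classical composition factor forces a large rank, whatever lies below it and whatever the twist is.

We do not prove Shen's conjecture for all groups. However, Theorem~\ref{main} gives it whenever $\Phi(G)$ has bounded derived length, and it reduces the existence of some polylogarithmic bound to groups of prime power order.

\begin{theorem}\label{consequences}
Let $\epsilon>0$.
\begin{enumerate}
\item[\textup{(1)}] If $\Phi(G)$ has derived length $d$, then
\[\log|G|=O_\epsilon\big(2^d(\log r_\omega(G))^{3/2+\epsilon}\big).\]
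\item[\textup{(2)}] Let $\gamma\geq1$. If $\log|P|=O((\log r_\omega(P))^\gamma)$ uniformly for all groups $P$ of prime power order and all twists, then $\log|G|=O_{\epsilon,\gamma}((\log r_\omega(G))^{3\gamma/2+\epsilon})$ for all finite groups and all twists.
\end{enumerate}
\end{theorem}

Section~\ref{prelim} collects three elementary lemmas. In Section~\ref{classes} we use class numbers to reduce Theorem~\ref{main} to a question about large composition factors. Alternating factors are treated in Section~\ref{alternating} and classical factors in Section~\ref{classical}. The two theorems are then deduced in Section~\ref{proofs}. The proofs depend on the classification of finite simple groups, and we refer to~\cite{KL} for standard facts about these groups. Logarithms are natural, and implied constants without a subscript are absolute.

\section{Projective characters and supplements}\label{prelim}

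Let $\alpha$ be a $2$-cocycle of $H$ whose cohomology class has order $e$. Then there are a central extension $\widetilde H$ of $H$ by a cyclic group $Z$ of order $e$ and a faithful $\nu\in\Irr(Z)$ such that the irreducible $\alpha$-projective characters of $H$ correspond to the members of $\Irr(\widetilde H\mid\nu)$. We call $(\widetilde H,Z,\nu)$ a \emph{realization} of $\alpha$.

\begin{lemma}\label{index}
Let $r=r_\omega(G)$.
\begin{enumerate}
\item[\textup{(1)}] If $x\in G$ and $C\leq\bC_G(x)$, then $k_{\alpha_x}(C)\leq|\bC_G(x):C|\,r$.
\item[\textup{(2)}] If $H\leq G$, then $r_\omega(H)\leq|G:H|\,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of an irreducible character to a subgroup of index $i$ has at most $i$ constituents. Applied to a realization, this gives $|C|\,k_{\alpha_x}(C)\leq|\bC_G(x)|\,k_{\alpha_x}(\bC_G(x))$, and (1) follows. For (2), take $C=\bC_H(x)$ and sum over $x\in H$ to get $|H|\,r_\omega(H)\leq|G|\,r$.
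\end{proof}

For pairwise commuting $x,y,z\in G$ put
\[\Omega(x,y,z):=\alpha_x(y,z)/\alpha_x(z,y).\]
This is the alternating product of the six values of $\omega$ on the permutations of $(x,y,z)$. So $\Omega$ is inverted when two arguments are exchanged, and it equals $1$ when two arguments coincide. In a realization of $\alpha_x$, it is the value of $\nu$ on the commutator of preimages of $y$ and $z$. Hence, when two commuting arguments are fixed, $\Omega$ is a homomorphism on their common centralizer.

\begin{lemma}\label{coprime}
Let $t\in G$ be a $p'$-element, let $R$ be a $p$-subgroup of $\bC_G(t)$, and let $g\in\bZ(R)$. If $g=1$, or if $\omega$ restricts to a coboundary on $R$, then $\alpha_{tg}$ restricts to a coboundary on $R$.
\end{lemma}

\begin{proof}
Changing $\omega$ by a coboundary changes $\alpha_{tg}$ by a coboundary. As the two factors of $\langle t\rangle\times R$ have coprime orders, we may assume that on this group $\omega=\omega_1\omega_2$, with normalized cocycles inflated from $\langle t\rangle$ and from $R$ respectively. The factor $\omega_1$ contributes nothing to $\alpha_{tg}$ on $R$. Neither does $\omega_2$ if $g=1$, and in the other case we may take $\omega_2=1$.
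\end{proof}

\begin{lemma}\label{supplement}
Let $\pi:N\to A$ be an epimorphism of finite groups with kernel $X$, where $A$ is a direct product of non-abelian simple groups. Let $K$ be minimal among the normal subgroups of $N$ with $\pi(K)=A$. Then $K$ is perfect and the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $K_1<K$ is normal in $N$, then $K/K_1$ maps onto a simple direct factor of $A$.
\item[\textup{(2)}] If $V$ is a non-abelian chief factor of $N$ inside $K\cap X$, then $K$ permutes the simple direct factors of $V$ non-trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimality gives $K=K'$ and $\pi(K_1)<A$, whence (1). Suppose that $K$ normalizes every simple direct factor of $V$. Outer automorphism groups of simple groups are solvable, so $K$ induces inner automorphisms on $V$. Then $K=\bC_K(V)(K\cap X)$ with $\bC_K(V)<K$, contrary to minimality.
\end{proof}

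We say that $G$ is \emph{$h$-bounded} if every chief factor of $G$ has order at most $e^h$. Intersecting a chief series with a subgroup shows that subgroups of $h$-bounded groups are $h$-bounded.

\section{Class numbers and large composition factors}\label{classes}

In this section we follow the general strategy of Pyber~\cite{Pyber}. We write $\Rad(G)$ for the solvable radical and use three known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] \textup{(Baumeister, Mar\'oti and Tong-Viet~\cite{BMT})} If $\Rad(G)=1$, then $\log|G|=O((\log k(G))^4)$.
\item[\textup{(2)}] \textup{(Keller~\cite{Keller})} If $G$ is solvable and $\Phi(G)=1$, then $\log|G|=O(\log k(G))$.
\item[\textup{(3)}] \textup{(Babai and Pyber~\cite{BP})} There is $c>0$ with the following property. A permutation group of degree $n$ with no composition factor $\Al_m$, $m>t\geq4$, has at least $2^{cn/t}$ orbits on subsets.
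\end{enumerate}
\end{theorem}

For a non-abelian simple group $S$, let $\kappa(S)$ be the logarithm of the number of $\Aut(S)$-orbits on $S$. By a \emph{classical group of dimension $n$ over $\FF_q$} we mean a simple classical group whose natural module has dimension $n$ over $\FF_q$, or over $\FF_{q^2}$ in the unitary case. Odd-dimensional orthogonal groups are taken in odd characteristic. Counting partitions, or semisimple classes, and dividing by $|\Out(S)|$ gives the following standard estimates, for some $c>0$ and all sufficiently large $S$:
\begin{equation}\label{kappa}
\begin{array}{lll}
\kappa(S)\geq c\sqrt m, & \log|S|\leq m\log m & (S=\Al_m),\\
\kappa(S)\geq cn\log q, & \log|S|\leq n^2\log q & (S\text{ classical}),\\
\kappa(S)\geq c\log|S| & & (S\text{ exceptional}).
\end{array}
\end{equation}

Fix $0<\epsilon<1$ and a real number $L\geq\log k(G)$. We call a non-abelian simple group $S$ \emph{large} if $\log|S|>L^\epsilon$. Let $\sigma(G)$ be the sum of $\log|S|$ over the large composition factors of $G$. Composition factors are always counted with multiplicity.

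\begin{proposition}\label{reduction}
If $L$ is sufficiently large in terms of $\epsilon$, then
\begin{enumerate}
\item[\textup{(1)}] the sum of $\kappa(S)$ over the large composition factors of $G$ is $O(L\log L)$;
\item[\textup{(2)}] for $h:=L^{3\epsilon}(L+\sigma(G))$, we have $\log|G:\Phi(G)|\leq h$, and $G$ is $h$-bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G_0=G/\Rad(G)$. Obtain $G_{j+1}$ from $G_j$ by factoring out first the socle and then the solvable radical. Let $n_j$ be the number of simple direct factors of the socle of $G_j$, and let $P_j\leq\Sy_{n_j}$ be the group induced on them. The non-abelian composition factors of $G_j$ above its socle are those of $P_j$. Each has order divisible by $4$, so there are at most $n_j/2$ of them. Thus $n_{j+1}\leq n_j/2$. Since $n_0=O(L^4)$ by Theorem~\ref{known}(1), only $O(\log L)$ of the $G_j$ are non-trivial.

Let $S_1,\ldots,S_u$ be the large direct factors of the socle of $G_j$. Counting the classes of $G_j$ inside their product, we get
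\[L\geq\sum_i\kappa(S_i)-u\log u\geq\frac12\sum_i\kappa(S_i),\]
because $\kappa(S_i)\geq L^{\epsilon/3}$ by \eqref{kappa} and $u=O(L^4)$. Summing over $j$ proves (1).

Every finite group $P$ has a subgroup of index at most $e^{\sigma(P)}$ with no large composition factor. Indeed, suppose that a chief factor $V$ of $P$ is a product of large groups, and let $P^*$ be the normalizer in $P$ of a Sylow $2$-subgroup of $V$. By the Frattini argument and the odd order theorem, $|P:P^*|\leq|V|$ and $\sigma(P^*)=\sigma(P)-\log|V|$. The claim follows by induction.

The group $P_0$ has at most $k(G)$ orbits on subsets, as one sees from the supports of the elements of the socle. A subgroup of $P_0$ as in the claim therefore has at most $e^{L+\sigma(G)}$ such orbits. By Theorem~\ref{known}(3),
\[n_0=O(L^\epsilon(L+\sigma(G))).\]
Since $|\Aut(S)|\leq|S|^2$ for simple $S$, it follows that
\[\log|G_0|\leq2\sigma(G)+2n_0L^\epsilon+\log n_0!=O(L^{2\epsilon}(L+\sigma(G))).\]
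Now $k(\Rad(G))\leq|G_0|\,k(G)$ and $\Phi(\Rad(G))\leq\Phi(G)$. So Theorem~\ref{known}(2) yields $\log|G:\Phi(G)|=O(L^{2\epsilon}(L+\sigma(G)))$. Finally, $\Phi(G)$ centralizes every chief factor $V$, and $G$ has at most $k(G)$ orbits on $V$. Hence $|V|\leq e^L|G:\Phi(G)|$, and (2) follows.
\end{proof}

\section{Alternating composition factors}\label{alternating}

The aim of this section is the following bound.

\begin{proposition}\label{alt}
Let $m$ be sufficiently large. Suppose that $G$ is $h$-bounded with $h\leq m^{3/2}$, and that exactly $s$ composition factors of $G$ are alternating groups with degree in $[m,2m)$, where $1\leq s\leq\sqrt m$. Then
\[s\cdot\min\{m^{2/3},\,m^2/h\}=O(\log r_\omega(G)).\]
\end{proposition}

We first recall some facts about double covers. Let $m_1,\ldots,m_s\geq m$ and put
\[A=\Al_{m_1}\times\cdots\times\Al_{m_s},\qquad M=2.\Al_{m_1}\times\cdots\times2.\Al_{m_s}.\]
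A \emph{natural $M$-set} is the natural set of one factor of $A$. A \emph{natural $M$-module} is the non-trivial composition factor of the permutation module on such a set.

\begin{lemma}\label{small}
Let $m$ be sufficiently large.
\begin{enumerate}
\item[\textup{(1)}] Irreducible $M$-modules of dimension at most $2m^{3/2}$, over any field, are trivial or natural. The same holds for transitive $M$-sets of size at most $2m^{3/2}$.
\item[\textup{(2)}] If $V$ is a trivial or natural irreducible module over a prime field $\FF_\ell$, then $H^2(M,V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trivial and natural modules are defined over the prime field, so we may assume that the field is algebraically closed. A faithful irreducible module for $2.\Al_n$ has dimension at least $2^{\lfloor n/4\rfloor}$, since this group contains a central product of $\lfloor n/4\rfloor$ quaternion groups. By a theorem of G.\,D.~James~\cite{James}, for large $n$ an irreducible $\Al_n$-module of dimension less than $n(n-5)/4$ is trivial or natural. A tensor product of two natural modules is too large, and the statement on modules follows.

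In particular, $\bZ(M)$ acts trivially on a transitive $M$-set of the given size. Suppose that $\Al_{m_i}$ acts non-trivially. Its orbits have equal length, so they are all natural by~\cite[Theorem~5.2A]{DM}. If there were several, another factor would permute them non-trivially, and the set would have at least $m^2$ points. So there is one orbit, and the other factors act trivially on it because they centralize $\Al_{m_i}$.

(2) As $2.\Al_n$ is a universal central extension, $H^j(2.\Al_n,\FF_\ell)=0$ for $j=1,2$. By the K\"unneth formula we may assume that $M=2.\Al_n$ and that $V$ is natural. The alternating groups satisfy homological stability: for fixed $j$ and large $n$, the map $H_j(\Al_{n-1},\mathbb Z)\to H_j(\Al_n,\mathbb Z)$ is bijective \cite{Hausmann,Palmer}. Comparing Hochschild--Serre spectral sequences, we see that restriction
\[H^j(2.\Al_n,\FF_\ell)\to H^j(2.\Al_{n-1},\FF_\ell)\]
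is bijective for $j\leq3$, all $\ell$ and large $n$. By Shapiro's lemma, this is the map induced by the inclusion of the constants in $\FF_\ell^n$. Hence $H^2(M,\FF_\ell^n/\FF_\ell)=0$. Now $V$ is either $\FF_\ell^n/\FF_\ell$ or a submodule of it with quotient $\FF_\ell$, and $H^1(M,\FF_\ell)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alt}]
Fix a chief series of $G$. The $s$ given groups $\Al_{m_i}$ occur as direct factors of its factors, and $G$ permutes them. Let $N$ consist of the elements that normalize each $\Al_{m_i}$ and induce an inner automorphism on it. Then $N$ is normal of index at most $2^ss!<|\Al_m|$. Hence $N$ covers the chief factors in question, and each map $\pi_i:N\to\Al_{m_i}$ is onto.

The kernels of the $\pi_i$ are distinct. Indeed, let $i\neq j$, with $\Al_{m_i}$ no higher in the series than $\Al_{m_j}$. An element of $N$ representing a non-trivial element of $\Al_{m_i}$ lies in $\ker\pi_j$ but not in $\ker\pi_i$. It follows that $\pi=(\pi_i):N\to A$ is onto. Let $X$ and $K$ be as in Lemma~\ref{supplement}.

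\medskip
(a) \emph{The covering map $M\to A$ lifts to a homomorphism $\varphi:M\to K$.}

Let $M_0$ be a minimal subgroup of $K$ with $\pi(M_0)=A$. Then $M_0\cap X\leq\Phi(M_0)$. So the chief factors of $M_0$ inside $X$ are irreducible $A$-modules, of dimension at most $h/\log2\leq2m^{3/2}$. By Lemma~\ref{small}, there is no obstruction to lifting through them one at a time.

\medskip
(b) \emph{Choice of an element.}

Put $a=\lceil\max\{m^{1/3},h/m\}\rceil$ and $u=\lfloor m/(8a)\rfloor$. Then $a\leq\sqrt m+1$ and $u\geq\sqrt m/10$. In each $\Al_{m_i}$ choose $u$ disjoint cycles of odd lengths in $(a,4a]$. At least $a$ lengths are available, so we may use each length at most $\lceil u/a\rceil\leq a/4$ times. These cycles move at most $m/2$ points. Add one more cycle of odd length which leaves just two or three points fixed. Its length exceeds $4a$.

Let $\bar x\in A$ be the product of all the chosen cycles, and let $\bar D$ be the abelian group they generate. Then
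\begin{equation}\label{Dsize}
|\bar D|\geq a^{us}\quad\text{and}\quad|\bC_A(\bar x):\bar D|\leq\big(6(a/4)^u\big)^s.
\end{equation}
Number the chosen cycles. Let $Y_j$ be the preimage, in the relevant factor of $M$, of the alternating group on the support of the $j$th cycle. The $Y_j$ are quasisimple, and they commute with each other by the three subgroups lemma. Let $Y$ be their product. Let $g_j\in\varphi(Y_j)$ be the image of the unique lift of odd order of the $j$th cycle. Put $x=\prod_jg_j$, and let $D\cong\bar D$ be the group generated by the $g_j$.

\medskip
(c) \emph{We have $\bC_X(x)=\bC_X(\varphi(Y))$.}

Let $M$ act on $X$ through $\varphi$. We claim that $K\cap X$ has an $M$-invariant subnormal series whose factors, as $Y$-groups, have the form $\Map(\Delta,T)$ with the permutation action. Here each $Y$-orbit of $\Delta$ is a point or a copy of the support of a chosen cycle, and $T$ is either of prime order or non-abelian simple of order at most $e^a$.

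Note first that, for such $\Delta$ and $T$, a point stabilizer in $Y$ has no non-trivial homomorphism to $T$ or to $\Aut(T)$. This is because it is generated by quasisimple groups whose simple quotients have order at least $a!/2>e^a$, while $\Out(T)$ is solvable.

To prove the claim, consider a chief factor $V$ of $N$ inside $K\cap X$. If $V$ is abelian, its $M$-composition factors are trivial or natural by Lemma~\ref{small}. A natural module restricts to a permutation module of the required form, since $Y$ fixes two points of each natural set. Now let $V=T^e$ be non-abelian. By Lemma~\ref{supplement}, some $\Al_{m_i}$ is a section of $\Sy_e$. So $e\geq m$ and $\log|T|\leq h/m\leq a$. As $e\leq h$, the $M$-orbits on the direct factors of $V$ are trivial or natural. The stabilizer in $Y$ of a direct factor centralizes it, by the previous paragraph. This proves the claim.

By Shapiro's lemma, which is also valid for non-abelian $H^1$, every factor $\Map(\Delta,T)$ has trivial first cohomology for $Y$. Hence so does every term of the series. In other words, every $Y$-invariant coset of a term contains a $Y$-fixed element. Furthermore, $x$ and $Y$ have the same fixed points on $\Map(\Delta,T)$, since they have the same orbits on $\Delta$.

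Now let $c\in\bC_X(x)$. Since $[X,K]\leq K\cap X$, the coset $c(K\cap X)$ is $Y$-invariant. Multiplying $c$ by a $Y$-fixed element, we may assume that $c\in K\cap X$. The image of $c$ in the top factor of the series is fixed by $x$, hence by $Y$. So we may move $c$ into the next term in the same way. Continuing down the series, we obtain (c).

\medskip
(d) \emph{Counting characters.}

Let $C=\bC_N(x)$. By uniqueness of lifts of odd order, the preimage of $\bC_A(\bar x)$ in $M$ is mapped by $\varphi$ into $C$, and its image normalizes $D$. Together with (c), this shows that $D$ is normal in $C$ and that
\[C/D\bC_X(x)\cong\bC_A(\bar x)/\bar D.\]

Let $c$ be an element of $\bC_X(x)$ or one of the $g_l$. We have $\Omega(g_i,g_j,c)=1$ for all $i,j$. This is clear if two arguments coincide. Otherwise $g_i$ lies in the perfect group $\varphi(Y_i)$, which centralizes both $g_j$ and $c$. By multiplicativity, $\Omega(x,d,c)=1$ for all $d\in D$ and $c\in D\bC_X(x)$.

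Thus, in a realization $(\widetilde C,Z,\nu)$ of $\alpha_x$, the preimage of $D$ is abelian and is centralized by $D\bC_X(x)$. It has $|D|$ linear characters over $\nu$. Clifford's theorem and \eqref{Dsize} give
\[k_{\alpha_x}(C)\geq\frac{|D|}{|C:D\bC_X(x)|}\geq(4^u/6)^s\geq2^{us}.\]
By Lemma~\ref{index}, the left-hand side is at most $(2s)^sr_\omega(G)$. As $2s\leq2^{u/2}$, we conclude that $us=O(\log r_\omega(G))$, which is the assertion.
\end{proof}

\section{Classical composition factors}\label{classical}

For classical groups it is enough to consider one factor.

\begin{proposition}\label{class}
Let $n$ be sufficiently large. Suppose that $G$ is $h$-bounded with $h\leq n^3/20$, and that $G$ has a classical composition factor $S$ of dimension $n$ over $\FF_q$, where $\log q\leq n/10^4$. Then
\[n^2\log q=O(\log r_\omega(G)).\]
\end{proposition}

The reason behind this bound is that the classification of commuting pairs of matrices is a wild problem, as was shown by I.\,M.~Gelfand and V.\,A.~Ponomarev~\cite{GP}. We need a concrete instance of this phenomenon.

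Let $p$ be the characteristic of $\FF_q$, put $Q=q^{14}=p^f$, and let $\zeta$ generate $\FF_Q^\times$. Let $d=6b+c$ with $b\geq2$ and $0\leq c\leq5$. Let $y$ be a nilpotent endomorphism of $\FF_Q^d$ with $b+c$, $b$ and $b$ Jordan blocks of sizes $1$, $2$ and $3$ respectively. Give the basis vectors of these blocks the degrees $(0)$, $(-1,1)$ and $(-2,0,2)$, so that $y$ has degree $2$. The centralizer algebra of $y$ is then graded, $\cA=\cA_0\oplus\cdots\oplus\cA_4$. The algebra $\cA_0$ is a product of full matrix algebras of sizes $b+c$, $b$ and $b$. The space $\cA_1$ has one basis element for each ordered pair of blocks whose sizes differ by $1$. Therefore
\begin{equation}\label{excess}
\dim\cA_1-\dim\cA_0=2b(2b+c)-(b+c)^2-2b^2=b^2-c^2.
\end{equation}

Let $\Gamma_0$ and $\Gamma$ be the stabilizers in $\SL_d(Q)$ of $y$ and of the line $\FF_Qy$. The group $R=1+\cA_1+\cdots+\cA_4$ is a normal $p$-subgroup of $\Gamma$, and
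\begin{equation}\label{levi}
|\Gamma:R|\leq Q^{\dim\cA_0+1}.
\end{equation}
The subgroup $R^*=[R,\Gamma_0]$ maps onto the quotient $\cA_1$ of $R$. To see this, use the copy of $\SL_b(Q)$ in $\Gamma_0$ that belongs to the blocks of size $2$.

Let $z\in\SL_d(Q)$ act as $\zeta^i$ in degree $i$. Conjugation by $z$ multiplies $\cA_i$ by $\zeta^i$. The next lemma is an instance of D.~Quillen's weight argument~\cite[\S11]{Quillen}.

\begin{lemma}\label{weights}
The element $z$ fixes no non-trivial element of $H^3(R,\CC^\times)$. Every $\FF_p\langle z\rangle$-homomorphism $\FF_Qy\to H^2(R,\FF_p)$ is zero.
\end{lemma}

\begin{proof}
The group $R$ has a $z$-invariant central series with factors $\cA_1,\ldots,\cA_4$. The eigenvalues of $z$ on the $\FF_p$-space $\cA_i$ are of the form $\zeta^{ip^l}$. Apply the Hochschild--Serre spectral sequence and the known cohomology of elementary abelian groups. For $j\geq1$, we find that each eigenvalue of $z$ on $H^j(R,\FF_p)$ is a product of between $1$ and $j$ numbers $\zeta^{-ip^l}$ with $1\leq i\leq4$.

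The elements of order dividing $p$ in the $p$-group $H^3(R,\CC^\times)$ form a quotient of $H^3(R,\FF_p)$. The eigenvalues of $z$ on $\FF_Qy$ are the $\zeta^{2p^l}$. So if either statement fails, then $p^f-1$ divides a non-empty sum of at most $12$ powers of $p$. Reducing exponents modulo $f$ and carrying shows that such a sum needs at least $f(p-1)\geq14$ terms.
\end{proof}

We also need two facts about small representations of $S$. Let $\widehat S$ be the simply connected version of $S$, and let $W$ be its natural module extended to $\overline{\FF}_p$.

\begin{lemma}\label{modules}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[\textup{(1)}] If $\ell\neq p$ is a prime and $e\leq n^3$, then $S$ is not a section of $\GL_e(\ell)$, and hence not of $\Sy_e$.
\item[\textup{(2)}] An irreducible $\overline{\FF}_p\widehat S$-module of dimension at most $n^3/10$ is a composition factor of some $W_1\otimes W_2$, where each $W_i$ is trivial or a Frobenius twist of $W$ or $W^*$.
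\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $S$ is a section of $\GL_e(\ell)$. By the theorem of W.~Feit and J.~Tits~\cite{FT}, either $S$ has a non-trivial projective representation of degree at most $e$ in characteristic $\ell$, or $S$ embeds in $\mathrm{Sp}_{2j}(2)$ with $2^j\leq e$. In both cases $e$ is exponentially large in $n$, by~\cite{LS} in the first and by comparing orders in the second.

(2) By Steinberg's theorem, the module is a tensor product of Frobenius twists of restricted modules. F.~L\"ubeck~\cite[Theorem~5.1]{Lubeck} lists the restricted irreducible modules of dimension at most $(n-1)^3/8$ when the rank exceeds $11$. The non-trivial ones are $W$, $W^*$, and composition factors of dimension at least $n^2/3$ of tensor products of two of these. Comparing dimensions gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{class}]
Write $r=r_\omega(G)$. View $S$ as a direct factor of a chief factor of $G$. Let $N$ consist of the elements that normalize $S$ and induce inner automorphisms on it. Then $|G:N|\leq h|\Out(S)|\leq n^5$. Apply Lemma~\ref{supplement} to $\pi:N\to S$, and put $P=\bO_p(K)$.

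\medskip
(a) \emph{The group $K/P$ is a quotient of $\widehat S$, and $X/P$ centralizes it.}

By Lemmas~\ref{supplement} and~\ref{modules}(1), each chief factor of $N$ inside $K\cap X$ is abelian, and is central in $K$ unless it is a $p$-group. So $(K\cap X)/P$ is solvable. Its Fitting subgroup is a $p'$-group on which the perfect group $K$ acts nilpotently, hence trivially. The Fitting subgroup of a solvable group contains its own centralizer, so $(K\cap X)/P$ is central in $K/P$. Thus $K/P$ is quasisimple, and it is a quotient of $\widehat S$ because $n$ is large. Since $X$ centralizes $S$, it centralizes $K/P$.

\medskip
(b) \emph{Passing to the centralizer of a semisimple element.}

We have $2f+1<n/100$. So we may choose $d$ with $n/60\leq d\leq n/30$ and
\[d\not\equiv\pm p^i\pmod{Q-1}\quad\text{for all }i.\]
By restriction of scalars, $\SL_{d+1}(Q)$ embeds in a Levi subgroup of $\widehat S$. The restriction of $W$ to it is a sum of trivial modules and Frobenius twists of its natural module and of the dual. Inside this subgroup take
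\[E_0=\SL_d(Q)\quad\text{and}\quad t_0=\mathrm{diag}(\zeta,\ldots,\zeta,\zeta^{-d}).\]
None of $1,\zeta^{-1},\zeta^d,\zeta^{-d}$ is a Galois conjugate of $\zeta$ over $\FF_p$. This has two consequences.

First, $\FF_Q^d$ is a full primary component of $t_0$ on the natural module of $\widehat S$. So $\bC_{\widehat S}(t_0)$ normalizes $E_0$ and acts on it through $\mathrm{PGL}_d(Q)$.

Second, for $W_1,W_2$ as in Lemma~\ref{modules}(2), the fixed space of $t_0$ on $W_1\otimes W_2$ is a sum of trivial $E_0$-modules and Frobenius twists of the module of $d\times d$ matrices under conjugation. Let $\mathfrak s$ be the space of trace zero $d\times d$ matrices over $\FF_Q$ modulo its scalar matrices. This is a self-dual irreducible $\FF_pE_0$-module with endomorphism field $\FF_Q$. Taking fixed points of the $p'$-element $t_0$ is exact. Each chief factor $V$ of $N$ inside $P$ has dimension at most $h/\log2\leq n^3/10$. Hence the $E_0$-composition factors of $\bC_V(t_0)$ are trivial or isomorphic to $\mathfrak s$.

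Let $\bar E$ and $\bar t$ be the images of $E_0$ and $t_0$ in $K/P$. Lift $\bar t$ to a $p'$-element $t\in K$, and put $P_0=\bC_P(t)$. By coprime action, $\bC_N(t)/P_0\cong\bC_{N/P}(\bar t)$. Let $\bar B$ be the centralizer of $\bar E$ in this group, and let $H\leq\bC_N(t)$ be the preimage of $\bar E\bar B$. By (a) and the first consequence, $|\bC_N(t):H|\leq|\bZ(\widehat S)|\,d\leq n^2$. Thus
\begin{equation}\label{Hindex}
|\bC_G(t):H|\leq n^7.
\end{equation}

Let $E$ be the last term of the derived series of the preimage of $\bar E$ in $H$, and put $U=E\cap P_0$. Then $E$ and $U$ are normal in $H$, and $E/U\cong\bar E$. The Schur multiplier of $\PSL_d(Q)$ has order prime to $p$, so $U=[U,E]$. Moreover $H/U$ is a central product $\bar EB$, where $B$ is the preimage of $\bar B$. We keep the names $R,R^*,\Gamma_0,\Gamma,z$ for their images in $\bar E$. Note that $R$ maps injectively.

\medskip
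(c) \emph{There are a finite group $J$, a normal subgroup $Z_0$ of $J$, and a $J$-invariant linear character $\theta$ of $Z_0$ such that
\[\Gamma_0\leq J/Z_0\leq\Gamma B,\qquad|\Irr(J\mid\theta)|\leq n^7r,\]
and $\theta$ extends to the preimage of $R$.}

Suppose first that $U=1$. Put $g=1+y\in\bZ(R)$, and let $(J,Z_0,\theta)$ be a realization of $\alpha_{tg}$ on $\bC_H(g)=\Gamma_0B$. Since $\bC_G(tg)=\bC_G(t)\cap\bC_G(g)$, the inequality follows from \eqref{Hindex} and Lemma~\ref{index}. The class of $\omega$ on $R$ is fixed by $z\in G$, so it is trivial by Lemma~\ref{weights}. By Lemma~\ref{coprime}, $\theta$ extends as required.

Now suppose that $U\neq1$, and let $V=U/U_1$ be a chief factor of $H$. Since $[V,E]=V$, Clifford's theorem and (b) show that $V$ is a direct sum of copies of $\mathfrak s$. Hence
\[\mathrm{Hom}(V,\FF_p)\cong\mathfrak s\otimes_{\FF_Q}V_1,\]
where $\bar E$ acts on the first factor and $B$ on the second. Fix $0\neq v\in V_1$ and put $\lambda=y\otimes v$. The stabilizer of $\lambda$ in $H/U$ contains $\Gamma_0$. It lies in $\Gamma B$, because a conjugate of $y$ is nilpotent and so cannot differ from a multiple of $y$ by a non-zero scalar.

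Let $\xi\in H^2(R,V)$ be the restriction of the class of the extension $E/U_1$. It is fixed by $z$. The functionals $\mu\in\FF_Qy\otimes v$ are $R$-invariant, and $\mu\mapsto\mu_*(\xi)\in H^2(R,\FF_p)$ is an $\FF_p\langle z\rangle$-homomorphism. By Lemma~\ref{weights}, $\lambda_*(\xi)=0$. So $\lambda$, regarded as a linear character of $U$, extends to the preimage of $R$ in $E$.

Lemma~\ref{coprime}, applied to a Sylow $p$-subgroup of $H$, shows that the class of $\alpha_t$ on $H$ has order prime to $p$. Let $(\widetilde H,Z,\nu)$ be a realization of it. The preimage of any $p$-subgroup of $H$ is the direct product of $Z$ and a copy of that subgroup. Take $Z_0=Z\times U$ and $\theta=\nu\times\lambda$, and let $J$ be the stabilizer of $\theta$ in $\widetilde H$. Then $\theta$ extends as required. The Clifford correspondence, \eqref{Hindex} and Lemma~\ref{index} give
\[|\Irr(J\mid\theta)|\leq k_{\alpha_t}(H)\leq n^7r.\]

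\medskip
(d) \emph{Counting characters.}

Factoring out the kernel of $\theta$, we may assume that $Z_0$ is central in $J$. We denote preimages in $J$ by hats. Let $\Lambda$ be the set of restrictions to $\widehat{R^*}$ of the extensions of $\theta$ to $\widehat R$. Both subgroups are normal in $J$, so $J$ acts on $\Lambda$. Since $R^*$ maps onto $\cA_1$, we have $|\Lambda|\geq Q^{\dim\cA_1}$.

The group $\widehat R$ acts trivially on $\Lambda$. So does every $\beta\in J$ whose image lies in $B$. Indeed, $\gamma\mapsto[\gamma,\beta]$ is a homomorphism $\widehat{\Gamma_0}\to Z_0$. It is trivial on $Z_0$ and on commutators, and hence on $\widehat{R^*}$. It follows that every $J$-orbit on $\Lambda$ has length at most $|\Gamma:R|$. By Clifford's theorem, \eqref{excess} and \eqref{levi},
\[n^7r\geq|\Irr(J\mid\theta)|\geq Q^{b^2-c^2-1}\geq Q^{b^2-26}.\]
As $b\geq n/400$, the proposition follows.
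\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{consequences}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $0<\epsilon<1$ and put $L=\log r_\omega(G)\geq\log k(G)$. By Landau's theorem we may assume that $L$ is sufficiently large in terms of $\epsilon$. Let $\sigma=\sigma(G)$ and $h$ be as in Proposition~\ref{reduction}. We show that $\sigma\leq L^{3/2+5\epsilon}$. This gives $\log|G:\Phi(G)|\leq2L^{3/2+8\epsilon}$, which suffices as $\epsilon$ is arbitrary.

Suppose that $\sigma>L^{3/2+5\epsilon}$. Then $h\leq2L^{3\epsilon}\sigma$. By \eqref{kappa} and Proposition~\ref{reduction}(1), the exceptional groups contribute $O(L\log L)$ to $\sigma$. Divide the large alternating factors into families according to the dyadic interval that contains the degree. Do the same for the large classical factors and the dimension. By Theorem~\ref{known}(1), all degrees and dimensions are $O(L^4)$, so there are $O(\log L)$ families. Hence $\sigma$ is at most $O(\log L)$ times the contribution of a single family.

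Assume first that this family is classical. Let $S$ be a member of largest dimension $n$, defined over $\FF_q$ say. By \eqref{kappa} and Proposition~\ref{reduction}(1),
\[\sigma\leq nL^{1+\epsilon}\quad\text{and}\quad n\log q=O(L\log L).\]
Therefore $n\geq L^{1/2+4\epsilon}$. It follows that $h\leq2nL^{1+4\epsilon}\leq n^3/20$ and $\log q\leq n/10^4$. Proposition~\ref{class} now gives $n^2=O(L)$, a contradiction.

So the family consists of $s$ alternating groups with degrees in some interval $[m,2m)$. This time $s\sqrt m=O(L\log L)$ and $\sigma=O(sm(\log L)^2)$, so
\[\sigma\leq smL^\epsilon\quad\text{and}\quad\sigma\leq\sqrt m\,L^{1+\epsilon}.\]
The second inequality gives $m\geq L^{1+8\epsilon}$. In particular, all alternating groups with degree in $[m,2m)$ are large. It also follows that $s\leq\sqrt m$ and $h\leq2\sqrt m\,L^{1+4\epsilon}\leq m^{3/2}$. Thus Proposition~\ref{alt} applies. The first inequality gives $h\leq2smL^{4\epsilon}$, whence
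\[sm^2/h\geq L^{1+4\epsilon}/2.\]
So the proposition forces $sm^{2/3}=O(L)$. But then
\[\sigma\leq smL^\epsilon\leq(sm^{2/3})^{3/2}L^\epsilon=O(L^{3/2+\epsilon}),\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{consequences}]
Write $\Phi=\Phi(G)$ and $L=\log r_\omega(G)$.

(1) Let $\Phi^{(i)}$ be the terms of the derived series of $\Phi$, and put $e_i=\log|G:\Phi^{(i)}|$. The group $G/\Phi^{(i)}$ acts on $\Phi^{(i)}/\Phi^{(i+1)}$ with at most $k(G)$ orbits. So $e_{i+1}\leq2e_i+L$, and therefore $\log|G|=e_d\leq2^d(e_0+L)$. Now apply Theorem~\ref{main}.

(2) The group $\Phi$ is the direct product of its Sylow subgroups $P$. The class of $\omega$ on $\Phi$ is the product of its restrictions to them, so $r_\omega(\Phi)=\prod_Pr_\omega(P)$. As $\gamma\geq1$, the hypothesis gives $\log|\Phi|=O((\log r_\omega(\Phi))^\gamma)$. By Lemma~\ref{index}(2), $\log r_\omega(\Phi)\leq L+\log|G:\Phi|$. Theorem~\ref{main}, with $\epsilon/\gamma$ in place of $\epsilon$, completes the proof.
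\end{proof}

\begin{remark}
By Theorem~\ref{main}, a sequence of counterexamples to Shen's conjecture would have to satisfy $|\Phi(G)|=|G|^{1-o(1)}$. By Theorem~\ref{consequences}(1), the derived length of $\Phi(G)$ would be at least $(1/2-o(1))\log_2\log r_\omega(G)$.
\end{remark}

In view of Theorem~\ref{consequences}(2), the natural next step towards the full conjecture is the following problem, which we have not been able to solve.

\begin{question}
Is there a constant $\gamma$ such that $\log|P|=O((\log r_\omega(P))^\gamma)$ for all groups $P$ of prime power order and all $\omega$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP} L. Babai and L. Pyber, Permutation groups without exponentially many orbits on the power set, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 160--168.

\bibitem{BMT} B. Baumeister, A. Mar\'oti and H.\,P. Tong-Viet, Finite groups have more conjugacy classes, \emph{Forum Math.} \textbf{29} (2017), 259--275.

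\bibitem{BF} J. Bryan and J. Fulman, Orbifold Euler characteristics and the number of commuting $m$-tuples in the symmetric groups, \emph{Ann. Comb.} \textbf{2} (1998), 1--6.

\bibitem{DPR} R. Dijkgraaf, V. Pasquier and P. Roche, Quasi Hopf algebras, group cohomology and orbifold models, \emph{Nuclear Phys. B Proc. Suppl.} \textbf{18B} (1990), 60--72.

\bibitem{DW} R. Dijkgraaf and E. Witten, Topological gauge theories and group cohomology, \emph{Comm. Math. Phys.} \textbf{129} (1990), 393--429.

\bibitem{DM} J.\,D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, New York, 1996.

\bibitem{FT} W. Feit and J. Tits, Projective representations of minimum degree of group extensions, \emph{Canad. J. Math.} \textbf{30} (1978), 1092--1102.

\bibitem{GP} I.\,M. Gelfand and V.\,A. Ponomarev, Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space, \emph{Funct. Anal. Appl.} \textbf{3} (1969), 325--326.

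\bibitem{Hausmann} J.-C. Hausmann, Manifolds with a given homology and fundamental group, \emph{Comment. Math. Helv.} \textbf{53} (1978), 113--134.

\bibitem{James} G.\,D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{94} (1983), 417--424.

\bibitem{Keller} T.\,M. Keller, Finite groups have even more conjugacy classes, \emph{Israel J. Math.} \textbf{181} (2011), 433--444.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{LS} V. Landazuri and G.\,M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem{Lubeck} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} \textbf{4} (2001), 135--169.

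\bibitem{Palmer} M. Palmer, Homological stability for oriented configuration spaces, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 3675--3711.

\bibitem{Pyber} L. Pyber, Finite groups have many conjugacy classes, \emph{J. London Math. Soc.} (2) \textbf{46} (1992), 239--249.

\bibitem{Quillen} D. Quillen, On the cohomology and $K$-theory of the general linear groups over a finite field, \emph{Ann. of Math.} (2) \textbf{96} (1972), 552--586.

\bibitem{Shen} C. Shen, Maximal total quantum dimension at bounded rank in Dijkgraaf--Witten theories, preprint, 2026, arXiv:2609.26914.

\end{thebibliography}

\end{document}
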